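\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Err}{\mathrm{Err}}
\title[The sharp localization threshold]{The sharp threshold for localizing spin initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how narrow a solid of revolution $\{|x'|\leq\rho(z)\}\subset\R^n$, with $\rho$ concave, can be if it supports a nontrivial spin initial data set that satisfies the dominant energy condition and is Euclidean elsewhere. Among data with $g$ uniformly equivalent to the Euclidean metric and $k=O(1/\rho)$, examples exist precisely when $\int^\infty z^2\rho^{-n-1}\,dz$ converges. In particular, the exponent $3/(n+1)$ in the Mao--Tao refinement of the Carlotto--Schoen construction is optimal and is not attained. For narrower solids, completeness alone gives rigidity. The main step turns solutions of a chiral boundary problem for the modified Dirac operator into approximate twistor spinors.
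\end{abstract}

\maketitle

\section{Introduction}

The positive mass theorem \cite{SchoenYau,Witten} prevents an initial data set from confining its gravitational field to a bounded region. Unbounded regions behave differently. Carlotto and Schoen \cite{CarlottoSchoen} constructed vacuum data of positive mass which are exactly Euclidean outside a cone of arbitrarily small aperture; see \cite{ACR,MaoTao} for the optimal decay inside the cone. Carlotto \cite{Carlotto} asked whether smaller regions can be used. Mao and Tao \cite{MaoTao} then found nontrivial vacuum data on $\R^n$ supported in the degenerate sector
\[
\{(x',z)\in\R^{n-1}\times\R:z\geq0,\ |x'|\leq z^\alpha\},\qquad \frac3{n+1}<\alpha<1.
\]
This left open whether the lower bound on $\alpha$ comes from their method or from the constraint equations. We show that it comes from the equations, and we locate the threshold exactly among concave profiles.

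Let $n\geq3$, and let $\delta$ denote the Euclidean metric. By a \emph{profile} we mean a smooth concave function $\rho:[0,\infty)\to(0,\infty)$. It defines the solid
\[
\Omega_\rho=\{(x',z):z\geq0,\ |x'|\leq\rho(z)\}.
\]
For an initial data set $(M^n,g,k)$, the dominant energy condition reads $\mu\geq|J|_g$, where
\[
2\mu=R_g+(\tr_gk)^2-|k|_g^2,\qquad J=\Div_gk-d\tr_gk.
\]
We say that $(M,g,k)$ is \emph{localized in $\Omega_\rho$} if $M$ is complete and connected, has no boundary, and contains an open set $E$ which is isometric to $\R^n\setminus\Omega_\rho$ and on which $k=0$. The localization is \emph{uniform} if $M$ has one end, the coordinates of $E$ extend to this end, and there is a constant $\Lambda$ such that
\begin{equation}\label{eq:uniform}
\Lambda^{-1}\delta\leq g\leq\Lambda\delta,\qquad |k|_g\leq\frac{\Lambda}{\rho(z)}
\end{equation}
on $\Omega_\rho$ for large $z$. Adding a compact set to $\Omega_\rho$ gives nothing new, since a translate of the union lies in $\Omega_{C\rho}$ for some $C$.

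\begin{theorem}\label{thm:rigidity}
Let $(M^n,g,k)$, $n\geq3$, be a spin initial data set which satisfies $\mu\geq|J|_g$ and is uniformly localized in $\Omega_\rho$. Suppose that
\begin{equation}\label{eq:test}
\int_1^\infty\frac{z^2}{\rho(z)^{n+1}}\,dz=\infty.
\end{equation}
Then there is $f\in C^\infty(M)$, vanishing on $E$, such that $(M,g+df\otimes df)$ is isometric to $\R^n$ and $k=(1+|df|_g^2)^{-1/2}\Hess_gf$.

In other words, $(M,g,k)$ is an entire spacelike graph in Minkowski space.
\end{theorem}

We call data as in this conclusion \emph{trivial}. Trivial data with $k=0$ are Euclidean.

Condition \eqref{eq:uniform} involves no derivative of $g$ and no decay of $g-\delta$, so the ADM mass need not be defined. This generality is what the problem requires. When the curvature of an asymptotically flat metric decays like $|x|^{-n}$, its mass is a flux integral of the Einstein tensor, and the flux vanishes if the support occupies a vanishing fraction of large spheres. Data in a degenerate sector vary on the shorter scale $\rho(z)$ and escape this argument. Moreover, the obstruction in Theorem~\ref{thm:rigidity} is nonlinear. The linearized constraints admit decaying solutions with nonzero mass flux in every sector with $\alpha>1/(n-1)$, as one sees by taking $a''$ of compact support in Section~\ref{sec:examples}.

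Our second result shows that \eqref{eq:test} cannot be weakened for any profile.

\begin{theorem}\label{thm:examples}
Let $n\geq3$, and let $\rho$ be a profile for which the integral in \eqref{eq:test} converges. Then there is a smooth complete metric $g$ on $\R^n$ such that $g=\delta$ outside $\Omega_\rho$, $|g-\delta|=O(|x|^{-1/2})$, $R_g\geq0$, and $R_g\not\equiv0$.
\end{theorem}

The two theorems together give the critical exponent.

\begin{corollary}\label{cor:exponent}
Let $n\geq3$, $0\leq\alpha\leq1$, and $\rho(z)=(1+z)^\alpha$. There is a nontrivial spin initial data set which satisfies $\mu\geq|J|_g$ and is uniformly localized in $\Omega_\rho$ if and only if
\[
\alpha>\frac3{n+1}.
\]
\end{corollary}

Vacuum data satisfy the dominant energy condition. Hence, within the class \eqref{eq:uniform}, the range of exponents in \cite{MaoTao} cannot be lowered, even to its endpoint. In dimension three the critical solid is $|x'|\leq z^{3/4}$. The examples of Theorem~\ref{thm:examples} contain matter, and we do not construct vacuum examples for general profiles.

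For narrower solids we can drop every assumption on the geometry inside.

\begin{theorem}\label{thm:complete}
Let $(M^n,g,k)$, $n\geq3$, be a spin initial data set which satisfies $\mu\geq|J|_g$ and is localized in $\Omega_\rho$. If
\[
\int_1^\infty\rho(z)^{1-n}\,dz=\infty,
\]
then $(M,g,k)$ is trivial.
\end{theorem}

Here $M$ may have infinite topology or further ends, and $k$ may be unbounded. The theorem covers $\alpha\leq1/(n-1)$. We do not know whether \eqref{eq:uniform} can be omitted for $1/(n-1)<\alpha\leq3/(n+1)$.

Cutting $M$ along a convex hypersurface around $\Omega_\rho$ produces a fill-in with noncompact boundary. For compact convex boundaries, rigidity was proved by B\"ar, Brendle, Chow, and Hanke \cite{BBCH}, following Brendle \cite{Brendle}, and under the sharp boundary condition by Chow \cite{Chow}. Our method comes from \cite{Chow}. There a chiral boundary problem for the modified Dirac operator on $\Hom(S_0,\mathcal S)$ yields an invertible parallel section, whose closed current recovers the embedding into Minkowski space. We apply this mechanism to sections which are only close to parallel. Their currents are almost closed, and integrating them gives approximate Minkowski coordinates, which we package as an approximate twistor spinor. Testing the boundary identity against this spinor removes the leading error of a cutoff argument and improves the exponent from $1/(n-1)$ to $3/(n+1)$. Prescribing half of the boundary values and absorbing the other half into the mean curvature is a device of Hijazi and Montiel \cite{HijaziMontiel}. Related boundary problems were used recently by B\"ar \cite{BarTotal} and, on complete manifolds with compact boundary, by Raulot \cite{Raulot}.

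Section~\ref{sec:boundary} solves the chiral boundary problem on the noncompact fill-in. Section~\ref{sec:parallel} shows that a parallel limit forces triviality and proves Theorem~\ref{thm:complete}. In Section~\ref{sec:flux}, we construct the approximate twistor spinor, bound the energy below a given height by the energy just above it, and deduce Theorem~\ref{thm:rigidity}. The metrics of Theorem~\ref{thm:examples} are constructed in Section~\ref{sec:examples}.

\noindent\textit{Disclosure of AI tools.} This paper, including its proofs, was written by an AI system.

\section{The boundary identity and the chiral boundary problem}\label{sec:boundary}

In Sections~\ref{sec:boundary}--\ref{sec:flux}, $(M,g,k)$ is a spin initial data set which satisfies $\mu\geq|J|_g$ and is localized in $\Omega_\rho$. We identify $E$ with $\R^n\setminus\Omega_\rho$. Since $\rho$ is positive and concave,
\begin{equation}\label{eq:concave}
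0\leq\rho'(z)\leq\min\{\rho'(0),\rho(z)/z\},\qquad \rho(z)\leq\rho(cz)\leq c\rho(z)\quad\text{for }c\geq1.
\end{equation}
Fix a closed convex domain $K\subset\R^n$ with smooth boundary such that $\Omega_\rho\subset\operatorname{int}K$, the set $K\cap\{z\leq0\}$ is compact, and $K\cap\{z\geq0\}=\Omega_{4\rho}$. Let $\Sigma=\partial K\subset E$, with outward unit normal $\nu$ and mean curvature $H$. Then $H\geq0$, and
\begin{equation}\label{eq:mean-curvature}
H\geq\frac{c}{\rho(z)}\qquad\text{on }\Sigma\cap\{z\geq0\}
\end{equation}
for some $c>0$. The set $\R^n\setminus\operatorname{int}K$ has positive distance from $\Omega_\rho$ and is therefore closed in $M$. Thus
\[
W=M\setminus(\R^n\setminus K)
\]
is a complete connected manifold with boundary $\Sigma$. Near $\Sigma$ it is flat and $k=0$.

Let $S_0$ be the spinor module of $\R^n$ and $\mathcal S$ the spinor bundle of $M$, with Clifford multiplications $\gamma_0$ and $\gamma$. Put $\tau=\gamma_0(\partial_z)$. We work on $\mathcal E=\Hom(S_0,\mathcal S)$, with the real inner product
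\[
\langle s,s'\rangle=(\dim S_0)^{-1}\operatorname{Re}\tr(s'^*s).
\]
Since $E$ is simply connected, we may identify $\mathcal S|_E$ with $E\times S_0$, so that $\gamma=\gamma_0$ on $E$. Sections of $\mathcal E$ over $E$ are then $\End(S_0)$-valued functions, and $\Id$ is a parallel section of unit length.

We need the connection of \cite{BBCH,Chow} for both $k$ and $-k$. Write $D$ for the Levi--Civita connection, $\nabla$ for the spin connection, and $\mathcal D$ for the Dirac operator. Define
\[
\nabla^\pm_X=\nabla_X\pm\frac i2\gamma(k(X)),\qquad \mathcal D^\pm=\sum_{j=1}^n\gamma(e_j)\nabla^\pm_{e_j}=\mathcal D\mp\frac i2\tr_gk,\qquad \mathcal G^\pm=\frac12\bigl(\mu\pm i\gamma(J)\bigr).
\]
The operators $\mathcal D^+$ and $\mathcal D^-$ are formally adjoint, and $\mathcal G^\pm\geq0$ by the dominant energy condition. Along $\Sigma$, with a tangential orthonormal frame $e_1,\ldots,e_{n-1}$, let
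\[
\mathcal Bs=\sum_{a=1}^{n-1}\gamma(\nu)\gamma(e_a)\nabla_{e_a}s,\qquad \chi s=-\gamma(\nu)s\tau.
\]
The operator $\mathcal B$ is the boundary Dirac operator minus $H/2$. It is formally self-adjoint, and $\mathcal B\Id=0$. The self-adjoint involution $\chi$ is the chirality operator of \cite{BBCH,Chow} for the constant map $N=\partial_z$.

\begin{lemma}\label{lem:identity}
Let $s$ and $\Psi$ be smooth sections of $\mathcal E$ on $W$, one of which has compact support. Then
\begin{equation}\label{eq:identity}
\int_W\Bigl(\langle\nabla^\pm s,\nabla^\pm\Psi\rangle+\langle\mathcal G^\pm s,\Psi\rangle-\langle\mathcal D^\pm s,\mathcal D^\pm\Psi\rangle\Bigr)=\int_\Sigma\langle\mathcal Bs,\Psi\rangle.
\end{equation}
Moreover, if $\chi w=w$ or $\chi w=-w$ on an open subset of $\Sigma$, then on that subset
\begin{equation}\label{eq:chiral}
\langle\mathcal Bw,w\rangle=-\frac H2|w|^2.
\end{equation}
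\end{lemma}

\begin{proof}
For $\Psi=s$, formula \eqref{eq:identity} is the integrated Schr\"odinger--Lichnerowicz formula of \cite[Corollary~3.4]{BBCH}, applied to $\pm k$ on a compact domain containing the support. Its boundary terms involving $k$ vanish here. The general case follows by polarization.

Since $\sum_a\gamma(e_a)\gamma(D_{e_a}\nu)=-H$, the Clifford relations give $\mathcal B\chi+\chi\mathcal B=-H\chi$. Applying this to $w$ and pairing with $w$ gives \eqref{eq:chiral}.
\end{proof}

Let $\Gamma=\Sigma\cap\{0\leq z\leq1\}$. By \eqref{eq:mean-curvature}, $H$ has a positive lower bound on $\Gamma$.

\begin{lemma}\label{lem:poincare}
Let $Q\subset W$ be a connected compact Lipschitz domain containing $\Gamma$. Then
\[
\|s\|_{H^1(Q)}\leq C_Q\bigl(\|\nabla^\pm s\|_{L^2(Q)}+\|s\|_{L^2(\Gamma)}\bigr)
\]
for every $s\in H^1(Q,\mathcal E)$.
\end{lemma}

\begin{proof}
Otherwise, Rellich's theorem and continuity of the trace produce a nonzero $\nabla^\pm$-parallel section on $Q$ which vanishes on $\Gamma$. This contradicts uniqueness for parallel transport.
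\end{proof}

\begin{proposition}\label{prop:solution}
Let $\zeta=\zeta(z)$ be a smooth function with $\zeta=1$ for $z\leq1$ and $\zeta=0$ for large $z$. For each sign there is a smooth section $s$ on $W$ with the following properties:
\begin{itemize}
\item[(i)] We have $\mathcal D^\pm s=0$ on $W$, and $w=s-\zeta\Id$ satisfies $\chi w=w$ on $\Sigma$.
\item[(ii)] With a constant $C$ independent of $\zeta$,
\[
\int_W\bigl(|\nabla^\pm s|^2+\langle\mathcal G^\pm s,s\rangle\bigr)+\frac14\int_\Sigma H|w|^2\leq C\int_1^\infty\zeta'(z)^2\rho(z)^{n-1}\,dz.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We treat the upper sign. Let $\mathcal C$ be the space of smooth compactly supported sections $w$ with $\chi w=w$ on $\Sigma$. Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:coercive}
\int_W|\nabla^+w|^2+\frac12\int_\Sigma H|w|^2\leq\int_W|\mathcal D^+w|^2\qquad\text{for }w\in\mathcal C.
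\end{equation}

We claim that $\mathcal D^+\mathcal C$ is dense in $L^2$. Let $\eta\in L^2$ be orthogonal to it. As $\gamma(\nu)$ commutes with $\chi$, the section $\eta$ is a weak solution of $\mathcal D^-\eta=0$ with the adjoint boundary condition $\chi\eta=-\eta$. The involution $\chi$ anticommutes with the symbol of $\mathcal B$, so both conditions $\chi=\pm1$ are local elliptic boundary conditions. Weak solutions are therefore smooth up to the boundary \cite[Section~7]{BarBallmann}; this statement is local and does not require $\Sigma$ to be compact. By completeness, there are compactly supported functions $\phi_j$ which equal $1$ on any given compact set for large $j$ and satisfy $\sup|d\phi_j|\to0$. Lemma~\ref{lem:identity} gives
\[
\int_W|\nabla^-(\phi_j\eta)|^2+\frac12\int_\Sigma H|\phi_j\eta|^2\leq\int_W|d\phi_j|^2|\eta|^2\longrightarrow0.
\]
Hence $\eta=0$ by Lemma~\ref{lem:poincare}, which proves the claim.

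Let $s_0$ be a smooth compactly supported section with $s_0=\zeta\Id$ on $\Sigma$. Choose $w_j\in\mathcal C$ such that $s_j=s_0+w_j$ satisfies $\mathcal D^+s_j\to0$ in $L^2$. By \eqref{eq:coercive} and Lemma~\ref{lem:poincare}, the sections $s_j$ converge in $H^1_{\mathrm{loc}}$ up to the boundary. The limit $s$ satisfies (i) and is smooth.

On $\Sigma$ we have $\mathcal B(\zeta\Id)=\gamma(\nu)\gamma(\nabla^\Sigma\zeta)$. This endomorphism is trace-free and has norm at most $|\zeta'|$. Thus Lemma~\ref{lem:identity} yields
\[
\begin{aligned}
\int_W\bigl(|\nabla^+s_j|^2+\langle\mathcal G^+s_j,s_j\rangle-|\mathcal D^+s_j|^2\bigr)&=\int_\Sigma\Bigl(2\langle\mathcal B(\zeta\Id),w_j\rangle-\frac H2|w_j|^2\Bigr)\\
&\leq4\int_{\Sigma\cap\{z\geq1\}}\frac{\zeta'^2}{H}-\frac14\int_\Sigma H|w_j|^2.
\end{aligned}
\]
Letting $j\to\infty$ and using \eqref{eq:concave} and \eqref{eq:mean-curvature}, we obtain (ii).
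\end{proof}

\section{Parallel limits and rigidity}\label{sec:parallel}

\begin{proposition}\label{prop:trivial}
Suppose that there are smooth sections $s_j$ on $W$ such that $\nabla^+s_j\to0$ in $L^2$ on every compact subset of $W$ and $s_j\to\Id$ in $L^2(\Gamma)$. Then $(M,g,k)$ is trivial.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:poincare}, applied to differences, shows that $s_j$ converges in $H^1_{\mathrm{loc}}$. The limit $s$ is $\nabla^+$-parallel, hence smooth, and equals $\Id$ on $\Gamma$. It follows that $s=\Id$ near the connected hypersurface $\Sigma$. So $s$ extends to a parallel section on $M$ with $s=\Id$ on $E$. By uniqueness for parallel transport, $s:S_0\to\mathcal S$ is invertible everywhere.

We now use the comparison metric of \cite[Section~3]{Chow}. Define the current $V$ by $g(V,Y)=\langle i\gamma(Y)s,s\rangle$. Differentiation gives
\[
D_XV=-|s|^2k(X),\qquad X(|s|^2)=-k(X,V).
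\]
Therefore $V^\flat$ is closed and $|s|^4-|V|_g^2$ is constant. On $E$ we have $V=0$ and $|s|=1$, so the constant is $1$.

The metric $\bar g=g+V^\flat\otimes V^\flat$ is flat, as in \cite[proof of Theorem~1.3]{Chow}. Indeed, since $s$ is invertible, the curvature
\[
R^{\mathcal S}(X,Y)-\frac14[\gamma(k(X)),\gamma(k(Y))]+\frac i2\gamma\bigl((D_Xk)(Y)-(D_Yk)(X)\bigr)
\]
of $\nabla^+$ vanishes. Its skew-Hermitian and Hermitian parts give the Gauss and Codazzi equations, so $(M,g,k)$ embeds locally in Minkowski space. The identities above say that $|s|^2$ and $V$ are the lapse and shift of a constant unit timelike vector. Then $\bar g$ is the pullback of the Euclidean metric under the projection along this vector.

Since $\bar g\geq g$, the metric $\bar g$ is complete. It agrees with $\delta$ on the half-space $\{z<0\}\subset E$ and so has Euclidean volume growth. A complete flat manifold with Euclidean volume growth is isometric to $\R^n$. Hence $V^\flat=-df$ for a function $f$ vanishing on $E$, and
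\[
\Hess_gf=|s|^2k=\sqrt{1+|df|_g^2}\,k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Fix a smooth function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Let $\zeta_j=1$ for $z\leq1$ and
\[
\zeta_j(z)=\eta\Bigl(\frac1j\int_1^z\rho^{1-n}\Bigr)\qquad\text{for }z\geq1.
\]
The hypothesis implies that $\zeta_j=0$ for large $z$, and
\[
\int_1^\infty\zeta_j'^2\rho^{n-1}\,dz=\frac1j\int\eta'^2\longrightarrow0.
\]
The corresponding sections from Proposition~\ref{prop:solution} satisfy the assumptions of Proposition~\ref{prop:trivial}.
\end{proof}

\section{The flux estimate}\label{sec:flux}

In this section the localization is uniform and \eqref{eq:test} holds. The quotient $\rho(z)/z$ is nonincreasing, and a positive limit would make the integral in \eqref{eq:test} converge. Hence
\begin{equation}\label{eq:sublinear}
\rho(z)/z\longrightarrow0\qquad\text{as }z\to\infty.
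\end{equation}
For large $t$, the sets $W_t=W\setminus\{z>t\}$ and $\Sigma_t=\Sigma\cap W_t$ are compact. Given smooth sections $s^+$ and $s^-$ on $W$, we put $w^\pm=s^\pm-\Id$ on $W\cap E$ and
\[
e^\pm=|\nabla^\pm s^\pm|^2+\langle\mathcal G^\pm s^\pm,s^\pm\rangle,\qquad m(t)=\sum_\pm\Bigl(\int_{W_t}e^\pm+\frac12\int_{\Sigma_t}H|w^\pm|^2\Bigr).
\]
The function $m$ is nonnegative and nondecreasing.

\subsection{An approximate twistor spinor}

Fix a large number $t$, and assume that
\begin{equation}\label{eq:standing}
\mathcal D^\pm s^\pm=0\ \text{ on }W,\qquad \chi w^\pm=w^\pm\ \text{ on }\Sigma_{4t},\qquad m(4t)\leq\rho(4t)^{n-2}.
\end{equation}
We use the notation
\[
\ell=\rho(t),\qquad \Delta=m(4t)-m(t),\qquad r=\frac{|x'|}{\rho(z)},\qquad T=W\cap\{2t\leq z\leq3t\}.
\]
For $t\leq z\leq4t$ we have $\ell\leq\rho(z)\leq4\ell$ and $|dr|\leq C/\ell$. The data are Euclidean where $r>1$, and $\Sigma$ is given by $r=4$. Note also that $\Delta\leq C\ell^{n-2}$. We write $\|\cdot\|_A$ for the $L^2$ norm over $A$. Constants may depend on $n$, $\Lambda$, and $\rho$, but not on $t$ or $s^\pm$. By \eqref{eq:uniform}, norms taken with respect to $g$ and $\delta$ are comparable.

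\begin{lemma}\label{lem:bounds}
Under the assumptions \eqref{eq:standing}, the following estimates hold:
\begin{itemize}
\item[(i)] $\|w^\pm\|_{\Sigma\cap T}^2\leq C\ell\Delta$ and $\|w^\pm\|_{T\cap\{r>1\}}^2\leq C\ell^2\Delta$.
\item[(ii)] $\|s^\pm\|_T^2\leq C\ell^{n-1}t$, and $|s^\pm|\leq C$ on $T\cap\{r\leq3\}$.
\item[(iii)] $\|s^\pm(s^\mp)^*-\Id\|_{T\cap\{r\leq3\}}^2\leq C\ell^2\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The first estimate in (i) follows from \eqref{eq:mean-curvature}, and it holds on all of $\Sigma\cap\{t\leq z\leq4t\}$. The second follows by integrating $\nabla w^\pm=\nabla^\pm s^\pm$ along horizontal radial segments starting on $\Sigma$.

For (ii), write $s=s^\pm$. By \eqref{eq:uniform},
\begin{equation}\label{eq:kato}
\bigl|d|s|\bigr|\leq|\nabla^\pm s|+C\ell^{-1}|s|.
\end{equation}
Let $Q\subset W\cap\{t\leq z\leq4t\}$ be a horizontal slab of height $\ell$. The segments in $Q$ parallel to the $x_1$-axis have length at most $32\ell$ and end on $\Sigma$. Gronwall's inequality along these segments gives
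\[
\|s\|_Q^2\leq C\ell\|s\|_{\Sigma\cap Q}^2+C\ell^2\|\nabla^\pm s\|_Q^2\leq C(\ell^n+\ell^2\Delta)\leq C\ell^n.
\]
Summation over slabs bounds $\|s\|_T$.

To obtain the pointwise bound, take $\Psi=\psi s$ in \eqref{eq:identity}, where $\psi\geq0$ is supported in the interior. This shows that the one-form
\[
X\longmapsto2\langle\nabla^\pm_Xs,s\rangle=X(|s|^2)\pm\langle i\gamma(k(X))s,s\rangle
\]
has nonnegative divergence. Thus $G=|s|^2$ satisfies $\Div_g(\nabla G+Gb)\geq0$ for a measurable vector field $b$ with $|b|\leq C/\ell$. Let $B$ be a coordinate ball of radius $\ell/4$ centered at a point of $T\cap\{r\leq3\}$. By \eqref{eq:kato} and the Sobolev inequality,
\[
\|G\|_{L^{n/(n-2)}(B)}\leq C\bigl(\|\nabla^\pm s\|_B^2+\ell^{-2}\|s\|_B^2\bigr)\leq C\ell^{n-2}.
\]
The local boundedness theorem for subsolutions of uniformly elliptic equations with bounded measurable coefficients \cite[Theorem~8.17]{GT} bounds $G$ at the center of $B$ by $C\ell^{2-n}\|G\|_{L^{n/(n-2)}(B)}$. This proves (ii).

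For (iii), consider the $\End(S_0)$-valued function $q=(s^\mp)^*s^\pm-\Id$. Since $i\gamma(k(X))$ is Hermitian, the terms involving $k$ cancel in
\[
X(q)=(\nabla^\mp_Xs^\mp)^*s^\pm+(s^\mp)^*\nabla^\pm_Xs^\pm.
\]
By (ii), $\|dq\|^2_{T\cap\{r\leq3\}}\leq C\Delta$, and $|q|\leq C(|w^+|+|w^-|)$ where $1<r\leq3$. The Poincar\'e inequality on each horizontal ball $\{r\leq3\}$, together with (i), gives $\|q\|^2_{T\cap\{r\leq3\}}\leq C\ell^2\Delta$.

It remains to see that $|s^\pm(s^\mp)^*-\Id|\leq C|q|$. Where the operator norm of $q$ exceeds $1/2$, this follows from (ii). Elsewhere $s^\pm$ has the bounded inverse $(\Id+q)^{-1}(s^\mp)^*$, and $s^\pm(s^\mp)^*-\Id=s^\pm q(s^\pm)^{-1}$.
\end{proof}

Define the $\End(S_0)$-valued function $u_0=-\gamma_0(x')\tau$. Since $\tau^2=-\Id$, the closed one-form $\omega_0=du_0+dz\Id$ is given by
\begin{equation}\label{eq:flat-twistor}
\omega_0(X)=-\gamma_0(X)\tau.
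\end{equation}
In Euclidean space, this says that $u_0+z\Id$ is a twistor spinor. The next lemma transplants $u_0$ to $T$ while keeping it of size $\ell$.

\begin{lemma}\label{lem:twistor}
Under the assumptions \eqref{eq:standing}, there are smooth sections $\Phi^\pm$ of $\mathcal E$ on $T$ with the following properties:
\begin{itemize}
\item[(i)] $\Phi^\pm=u_0$ near $\Sigma$, and $\|\Phi^\pm\|_T^2\leq C\ell^{n+1}t$.
\item[(ii)] $|\langle\mathcal G^\pm s^\pm,\Phi^\pm\rangle|\leq C\ell\,e^\pm$.
\item[(iii)] The $\mathcal E$-valued one-forms $\mathcal R^\pm$ defined by
\[
\nabla^\pm_X\Phi^\pm+dz(X)s^\pm=-\gamma(X)s^\mp\tau+\mathcal R^\pm(X)
\]
satisfy $\|\mathcal R^\pm\|_T^2\leq C\ell^2\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the upper sign. Consider the matrix-valued current
\[
\omega(Y)=-(s^-)^*\gamma(Y)s^-\tau.
\]
Its covariant derivative is
\[
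(D_X\omega)(Y)=-\Bigl((\nabla^-_Xs^-)^*\gamma(Y)s^-+(s^-)^*\gamma(Y)\nabla^-_Xs^--ik(X,Y)(s^-)^*s^-\Bigr)\tau.
\]
The last term is symmetric in $X$ and $Y$. Hence $|d\omega|\leq C|\nabla^-s^-|$ on $T\cap\{r\leq3\}$. Where $1<r\leq3$, we also have $|\omega-\omega_0|\leq C|w^-|$.

Choose cutoff functions $\eta_1$ and $\eta_2$ of $r$, with $\eta_1=1$ for $r\leq3/2$, $\eta_1=0$ for $r\geq2$, $\eta_2=1$ for $r\leq5/2$, and $\eta_2=0$ for $r\geq3$. Let $\vartheta=\eta_1(\omega-\omega_0)$, extended by zero to $\R^{n-1}\times[2t,3t]$. Lemma~\ref{lem:bounds} gives
\[
|\vartheta|\leq C,\qquad \|d\vartheta\|_T^2\leq C\Delta.
\]
We integrate $\vartheta$ in the $x_1$-direction and set
\[
v(x)=\int_{-\infty}^{x_1}\vartheta(\partial_1).
\]
Then $|v|\leq C\ell$, and
\[
\partial_jv-\vartheta(\partial_j)=\int_{-\infty}^{x_1}d\vartheta(\partial_j,\partial_1)\qquad\text{for }j=1,\ldots,n.
\]
The Cauchy--Schwarz inequality gives $\|dv-\vartheta\|_T^2\leq C\ell^2\Delta$.

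At a point $x$ with $r\geq2$, the value $v(x)$ is either zero or the integral of $\vartheta$ over the whole line through $x$ in the $x_1$-direction. Since $n\geq3$, the $x_2$-direction is also horizontal. By Stokes' theorem on a half-plane, $|v(x)|$ is bounded by a constant times the integral of $|d\vartheta|$ over the $(x_1,x_2)$-plane through $x$. Thus $\|v\|^2_{T\cap\{r\geq2\}}\leq C\ell^4\Delta$. As $\eta_2\vartheta=\vartheta$, the one-form
\[
\xi=d(\eta_2v)-\vartheta=\eta_2(dv-\vartheta)+v\,d\eta_2
\]
is supported in $\{r\leq3\}$ and satisfies $\|\xi\|_T^2\leq C\ell^2\Delta$.

Now define
\[
u=u_0+\eta_2v,\qquad \Phi^+=s^+u-(1-\eta_1)w^+u_0.
\]
We have $|u|\leq C\ell$, and $\Phi^+=u_0$ for $r\geq3$. So (i) follows from Lemma~\ref{lem:bounds}. The endomorphism $\mathcal G^+$ is nonnegative, acts on the left, and vanishes on the support of $1-\eta_1$. Therefore
\[
|\langle\mathcal G^+s^+,\Phi^+\rangle|=\bigl|\langle(\mathcal G^+)^{1/2}s^+,(\mathcal G^+)^{1/2}s^+u\rangle\bigr|\leq C\ell\,\langle\mathcal G^+s^+,s^+\rangle,
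\]
which proves (ii).

Finally, $du+dz\Id=\eta_1\omega+(1-\eta_1)\omega_0+\xi$, and so
\[
\begin{aligned}
\mathcal R^+(X)={}&(\nabla^+_Xs^+)u+s^+\xi(X)-X\bigl((1-\eta_1)w^+u_0\bigr)\\
&-\eta_1\bigl(s^+(s^-)^*-\Id\bigr)\gamma(X)s^-\tau+(1-\eta_1)\bigl(\gamma(X)w^--w^+\gamma(X)\bigr)\tau.
\end{aligned}
\]
By Lemma~\ref{lem:bounds} and the bounds for $u$ and $\xi$, each of these five terms has squared $L^2$ norm at most $C\ell^2\Delta$.
\end{proof}

\subsection{The energy below a given height}

\begin{proposition}\label{prop:flux}
For sufficiently large $t$, the assumptions \eqref{eq:standing} imply
\[
m(t)\leq C\,\Err,\qquad\text{where}\quad \Err=\frac\ell t\,\Delta+\Bigl(\frac{\ell^{n+1}}{t^3}\,\Delta\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\phi=\phi(z)$ be a nonnegative function which equals $1$ on $W_{2t}$ and vanishes for $z\geq3t$, with $\phi'$ supported in $(2t,3t)$, $|\phi'|\leq C/t$, and $|\phi''|\leq C/t^2$. Since $\Sigma\cap T$ has area at most $C\ell^{n-2}t$, Lemma~\ref{lem:bounds}(i) gives
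\begin{equation}\label{eq:boundary-errors}
\frac{\ell}{t^2}\int_{\Sigma\cap T}|w^\pm|\leq C\,\Err,\qquad \frac1t\int_{\Sigma\cap T}|w^+||w^-|\leq C\,\Err.
\end{equation}

We first reduce the energy to a linear boundary term. Apply \eqref{eq:identity} to $s^\pm$ and the test section $\Psi=\phi s^\pm+\phi'\Phi^\pm$. By Lemma~\ref{lem:twistor}(iii),
\[
\nabla^\pm_X\Psi=\phi\nabla^\pm_Xs^\pm-\phi'\gamma(X)s^\mp\tau+\phi'\mathcal R^\pm(X)+\phi''dz(X)\Phi^\pm.
\]
The second term is the large one, but it is orthogonal to $\nabla^\pm s^\pm$:
\[
\sum_j\langle\nabla^\pm_{e_j}s^\pm,\gamma(e_j)s^\mp\tau\rangle=-\langle\mathcal D^\pm s^\pm,s^\mp\tau\rangle=0.
\]
Estimating the remaining terms by Lemma~\ref{lem:twistor}, we obtain
\[
\int_W\phi\,e^\pm=\int_\Sigma\langle\mathcal Bw^\pm,\Psi\rangle+O(\Err).
\]
On $\Sigma$ we have $\Psi=\phi w^\pm+\phi\Id+\phi'u_0$, and \eqref{eq:flat-twistor} gives
\[
\mathcal B(\phi\Id+\phi'u_0)=(n-1)\phi'\gamma(\nu)\tau+O(\ell|\phi''|).
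\]
Using \eqref{eq:chiral}, the self-adjointness of $\mathcal B$, and \eqref{eq:boundary-errors}, we find
\[
\int_W\phi\,e^\pm+\frac12\int_\Sigma\phi H|w^\pm|^2=(n-1)\int_\Sigma\phi'\langle w^\pm,\gamma(\nu)\tau\rangle+O(\Err).
\]
Summing over both signs gives
\begin{equation}\label{eq:leak}
m(t)\leq(n-1)\int_\Sigma\phi'\langle w^++w^-,\gamma(\nu)\tau\rangle+C\,\Err.
\end{equation}

Next, we identify this boundary term as the flux of a conserved current. Define
\[
Z(X)=\langle s^+,\gamma(X)s^-\tau\rangle,\qquad Z_0(X)=\langle\Id,\gamma_0(X)\tau\rangle.
\]
Since $\Div Z=-\langle\mathcal D^+s^+,s^-\tau\rangle+\langle s^+,(\mathcal D^-s^-)\tau\rangle=0$, we have
\begin{equation}\label{eq:conservation}
\int_\Sigma\phi'Z(\nu)=\int_T\phi''Z(\nabla z).
\end{equation}
Moreover, $\langle\Id,\gamma(\nu)w^-\tau\rangle=\langle\gamma(\nu)\tau,w^-\rangle$ on $\Sigma$, so that
\begin{equation}\label{eq:current-boundary}
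Z(\nu)-Z_0(\nu)=\langle w^++w^-,\gamma(\nu)\tau\rangle+O(|w^+||w^-|).
\end{equation}

It remains to compute the right-hand side of \eqref{eq:conservation}. For this we use $\Phi^+$ a second time, to build an approximate potential for $Z$. Let $\sigma(X,Y)=\frac12[\gamma(X),\gamma(Y)]$, and consider the two-form
\[
F(X,Y)=\langle s^+,\sigma(X,Y)\Phi^+\rangle.
\]
The anticommutator of $\gamma(Y')$ with $\sigma(X,Y)$ is totally antisymmetric in $X,Y,Y'$. Its contraction with the symmetric tensor $k$ therefore vanishes, and
\[
\sum_j(D_{e_j}F)(X,e_j)=\sum_j\Bigl(\langle\nabla^+_{e_j}s^+,\sigma(X,e_j)\Phi^+\rangle+\langle s^+,\sigma(X,e_j)\nabla^+_{e_j}\Phi^+\rangle\Bigr).
\]
Take $X=\nabla z$ and insert Lemma~\ref{lem:twistor}(iii). Since $\sigma(\nabla z,\nabla z)=0$ and $\sum_j\sigma(X,e_j)\gamma(e_j)=-(n-1)\gamma(X)$, we obtain
\[
\sum_j(D_{e_j}F)(\nabla z,e_j)=(n-1)Z(\nabla z)+O\bigl(|\nabla^+s^+||\Phi^+|+|s^+||\mathcal R^+|\bigr).
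\]
The Hessian of the function $\phi'(z)$ is symmetric. Hence $\phi''$ times the left-hand side is the divergence of the one-form $Y\mapsto\phi''F(\nabla z,Y)$. By Lemmas~\ref{lem:bounds} and~\ref{lem:twistor}, the error term has integral at most $C(\ell^{n+1}t\Delta)^{1/2}$ over $T$. The divergence theorem, \eqref{eq:conservation}, and \eqref{eq:boundary-errors} now give
\[
\begin{aligned}
(n-1)\int_\Sigma\phi'Z(\nu)&=\int_\Sigma\phi''\langle s^+,\sigma(\partial_z,\nu)u_0\rangle+O(\Err)\\
&=\int_\Sigma\phi''\langle\Id,\sigma(\partial_z,\nu)u_0\rangle+O(\Err).
\end{aligned}
\]
The same computation applies to the Euclidean domain $K$, with $s^\pm=\Id$ and $\Phi^+=u_0$. There it has no error terms and gives
\[
(n-1)\int_\Sigma\phi'Z_0(\nu)=\int_\Sigma\phi''\langle\Id,\sigma(\partial_z,\nu)u_0\rangle.
\]
We subtract these two identities and use \eqref{eq:current-boundary} and \eqref{eq:boundary-errors}. It follows that the integral in \eqref{eq:leak} is $O(\Err)$, which completes the proof.
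\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

\begin{proof}
Let
\[
t_j=4^j,\qquad \rho_j=\rho(t_j),\qquad b_j=\rho_j^{n+1}t_j^{-3},\qquad A=4^{n-2}.
\]
By \eqref{eq:concave}, we have $\rho_{j+1}^{n-2}\leq A\rho_j^{n-2}$ and $b_{j+1}\leq Ab_j$. The integral of $z^2\rho^{-n-1}$ over $[t_j,t_{j+1}]$ is at most $21/b_j$. Hence \eqref{eq:test} implies
\begin{equation}\label{eq:series}
\sum_j\frac1{b_j}=\infty.
\end{equation}

For a large integer $L$, choose a cutoff $\zeta$ with $\zeta=1$ for $z\leq t_L$, $\zeta=0$ for $z\geq2t_L$, and $|\zeta'|\leq2/t_L$. Let $s_L^\pm$ be the sections from Proposition~\ref{prop:solution}, and write $m_{j,L}$ for the corresponding value of $m(t_j)$. By \eqref{eq:sublinear},
\[
m_{L,L}\leq C\rho_L^{n-1}/t_L\leq\rho_L^{n-2}
\]
for large $L$. Suppose that $j<L$ and $m_{j+1,L}\leq\rho_{j+1}^{n-2}$. Then \eqref{eq:standing} holds with $t=t_j$, and Proposition~\ref{prop:flux} gives
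\[
m_{j,L}\leq C\Bigl(\frac{\rho_j}{t_j}+\Bigl(\frac{\rho_j}{t_j}\Bigr)^{3/2}\Bigr)\rho_j^{n-2}\leq\rho_j^{n-2},
\]
provided that $j\geq j_0$ for some $j_0$ independent of $L$. By downward induction, this bound and the conclusion of Proposition~\ref{prop:flux} hold for all $j_0\leq j<L$.

After passing to a subsequence, $m_{j,L}\to m_j$ for every $j\geq j_0$. The limits form a nondecreasing sequence. With $\Delta_j=m_{j+1}-m_j$, they satisfy
\begin{equation}\label{eq:recursion}
m_j\leq\rho_j^{n-2},\qquad m_j\leq C\frac{\rho_j}{t_j}\Delta_j+C(b_j\Delta_j)^{1/2}.
\end{equation}
We claim that every $m_j$ is zero.

Increasing $j_0$ and using Young's inequality, we obtain $m_j\leq(2A)^{-1}m_{j+1}+C_1b_j$. Iterating $p$ times gives
\[
m_j\leq(2A)^{-p}m_{j+p}+C_1\sum_{q=0}^{p-1}(2A)^{-q}b_{j+q}\leq2^{-p}\rho_j^{n-2}+2C_1b_j.
\]
Hence $m_j\leq2C_1b_j$, and consequently $\Delta_j\leq2AC_1b_j$. The first term on the right of the second inequality in \eqref{eq:recursion} is therefore bounded by a multiple of the second. We conclude that
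\[
m_j^2\leq C_2b_j\Delta_j.
\]
If $m_{j_1}>0$ for some $j_1\geq j_0$, then for all $j\geq j_1$ we have
\[
\frac1{m_j}-\frac1{m_{j+1}}\geq\frac1{m_j}-\frac1{m_j+m_j^2/(C_2b_j)}=\frac1{C_2b_j+m_j}\geq\frac1{(C_2+2C_1)b_j}.
\]
The left-hand sides sum to at most $1/m_{j_1}$, which contradicts \eqref{eq:series}. This proves the claim.

Thus, along the subsequence, $\nabla^+s_L^+\to0$ in $L^2$ on every compact subset of $W$, and $s_L^+\to\Id$ in $L^2(\Gamma)$. Proposition~\ref{prop:trivial} shows that $(M,g,k)$ is trivial.
\end{proof}

\section{Localized metrics above the threshold}\label{sec:examples}

We solve the linearized scalar curvature equation with a positive source which dominates the quadratic error pointwise. The use of tensors carried by a family of curves inside the solid follows the linear construction in \cite{MaoTao}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We first regularize the profile. Let $\kappa\geq0$ be a smooth function supported in $(1/2,1)$ with integral $1$, and put $\lambda(z)=\int\rho(\theta z)\kappa(\theta)\,d\theta$. By \eqref{eq:concave}, for $z\geq1$ and every $l\geq1$,
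\[
\frac\rho2\leq\lambda\leq\rho,\qquad \lambda\leq Cz,\qquad |\lambda^{(l)}|\leq C_l\lambda z^{-l}\leq C_l'\lambda^{1-l}.
\]
Since $\rho$ is nondecreasing and the integral in \eqref{eq:test} converges, $z^3\lambda^{-n-1}$ is bounded. As $n\geq3$, this gives
\begin{equation}\label{eq:wide}
\lambda^{n-1}\geq cz^{3/2}\qquad\text{for }z\geq1.
\end{equation}

Let $\beta(z)$ be smooth and nondecreasing, with $\beta=0$ for $z\leq1$, $\beta>0$ for $z>1$, and $\beta=1$ for $z\geq2$. Define $a(z)$ by
\[
a=0\ \text{ for }z\leq1,\qquad a''=\beta z^2\lambda^{-n-1}.
\]
Convergence of the integral gives $0\leq a'\leq C\beta$. Together with \eqref{eq:wide}, this implies
\[
|a^{(l)}|\leq C\beta z\lambda^{-l}\qquad\text{for }l=0,1,2.
\]

For $y\in\R^{n-1}$ with $|y|<1$, let
\[
\psi(y)=\exp\Bigl(-\frac1{1-|y|^2}\Bigr),\qquad \varphi(y)=\frac{2\psi(y)}{(1-|y|^2)^2},
\]
and extend both functions by zero. Then $\nabla\psi=-\varphi\,y$. From now on $y=x'/\lambda(z)$. Set
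\[
p=\lambda^{1-n}\varphi(y),\qquad Y=\partial_z+\lambda'y,\qquad P=a\,p\,Y\otimes Y+a\,\lambda''\lambda^{2-n}\psi(y)\sum_{j=1}^{n-1}\partial_j\otimes\partial_j.
\]
The tensor $P$ is smooth on $\R^n$ and supported in $\Omega_\rho$. All differential operators below are Euclidean. The vector field $Y$ annihilates $y$, and therefore $\Div(pY)=0$ and $D_YY=\lambda''y$. It follows that
\[
\Div P=a'pY+a\,p\,\lambda''y+a\,\lambda''\lambda^{1-n}(\nabla\psi)(y)=a'pY,
\]
and so
\[
\Div\Div P=a''p=\beta z^2\lambda^{-2n}\varphi(y).
\]

Let $h=P-(n-1)^{-1}(\tr P)\delta$, so that $P=h-(\tr h)\delta$. The linearization of the scalar curvature at $\delta$ in the direction $h$ is then $\Div\Div P$. The bounds for $a$ and $\lambda$ give
\[
|\partial^lh|\leq C\beta z\lambda^{1-n-l}(1-|y|^2)^{-6}\psi(y)\qquad\text{for }l=0,1,2.
\]
By \eqref{eq:wide}, we have $|h|\leq Cz^{-1/2}$ on the support of $h$, where $|x|\leq Cz$. Since $(1-|y|^2)^{-12}\psi^2\leq C\varphi$, we also have
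\[
|h||\partial^2h|+|\partial h|^2\leq C\beta z^2\lambda^{-2n}\varphi(y).
\]
For small $\varepsilon>0$, the metric $g=\delta+\varepsilon h$ is therefore complete and satisfies
\[
R_g\geq\varepsilon\Div\Div P-C\varepsilon^2\bigl(|h||\partial^2h|+|\partial h|^2\bigr)\geq\frac\varepsilon2\,\beta z^2\lambda^{-2n}\varphi(y).
\]
The right-hand side is nonnegative and not identically zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
The integral in \eqref{eq:test} diverges exactly when $\alpha(n+1)\leq3$, and in this case Theorem~\ref{thm:rigidity} applies. Otherwise, let $g$ be the metric from Theorem~\ref{thm:examples}. Then $(\R^n,g,0)$ is uniformly localized in $\Omega_\rho$ and satisfies the dominant energy condition. It is nontrivial because $\mu\not\equiv0$.
\end{proof}

\end{document}
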